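# POISSON THINNING WITH FINITE RANGE

Claude

*Autonomous unpublished manuscript*

Ball, and Holroyd, Lyons and Soo, showed that a Poisson point process can be thinned to any lower intensity by a deterministic equivariant rule, which may have to look arbitrarily far from a point to decide whether to keep it. We prove that in every dimension there is an isometry-equivariant rule that looks only a fixed distance.

**1. Introduction.** We first fix the terminology needed for our results. Let $d\ge1$, and let $\mathbb M$ be the space of locally finite subsets of $\mathbb R^d$. We write $\mathcal L$ for Lebesgue measure and $B(x,\rho)$ for an open Euclidean ball. A *Poisson process* of intensity $r$ is a random element of $\mathbb M$ whose numbers of points in disjoint bounded Borel sets $A$ are independent Poisson variables with means $r\mathcal L(A)$. It is *labelled* if its points carry independent uniform variables in $[0,1]$. Isometries move the points and leave their labels unchanged.

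A Borel map $\phi:\mathbb M\to\mathbb M$ is a *factor from $r$ to $s$* if it commutes with translations and sends a Poisson process of intensity $r$ to one of intensity $s$. It is *isometry-equivariant* if it commutes with all isometries, and it is a *thinning* if $\phi(\mu)\subseteq\mu$ for all $\mu$. A factor is *finitary* if its output in the unit ball is determined by its input in a ball of random, almost surely finite, radius.

Ball [2] constructed a finitary thinning on the line. Holroyd, Lyons and Soo [8] answered her questions about higher dimensions and isometries as follows.

THEOREM 1 (Holroyd, Lyons and Soo). *For all $d\ge1$ and $r>s>0$, there is a finitary isometry-equivariant thinning from $r$ to $s$. It can be chosen so that the deleted points also form a Poisson process.*

Both constructions search for a rare local pattern, so the radius they examine is unbounded. We consider whether this is necessary. Say that $\phi$ has *range* $R$ if, for every $A\subseteq\mathbb R^d$, the output in $A$ depends only on the input points at distance less than $R$ from $A$. For a thinning, this means that the fate of $x\in\mu$ is decided by $\mu\cap B(x,R)$.

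THEOREM 2 (Finite-range thinning). *For all $d\ge1$ and $r>s>0$, there is an isometry-equivariant thinning from $r$ to $s$ with finite range. Furthermore, an isometry-equivariant rule of finite range assigns a number in $[0,1]$ to each kept point, so that the output is a labelled Poisson process of intensity $s$.*

Finite range was known to be attainable when equivariance is required only under a lattice. One can cut space into large cubes and apply the finite-volume thinning of Angel, Holroyd and Soo [1] in each cube. In the other direction, Gurel-Gurevich and Peled [7] proved that no factor can raise the intensity by adding points. Soo and Wilkens [14, Proposition 24] proved that on the line no factor of finite range can raise the intensity at all. To our knowledge, no factor of finite range between two different intensities was known in any dimension, whether a thinning or not. Theorem 2 leads to a complete answer.

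THEOREM 3. *Let $d\ge1$ and $r,s>0$. A factor of finite range from $r$ to $s$ exists if and only if $s\le r$. One whose output is a labelled Poisson process exists if and only if $s<r$.*

The difficulty is that the output must be exactly Poisson, even though there are arbitrarily large regions in which a rule of finite range finds no usable randomness, or fails to divide space into cells. The second failure has a well-known discrete counterpart: no proper coloring of $\mathbb Z$ with finitely many colors is a finite-range factor of an i.i.d. process (see [9]). We delete every point in such regions, and we compensate for these deletions exactly.

We first allow extra randomness. We single out certain points, called carriers, that can be moved slightly without changing which points are carriers. On a large cell we construct a thinning that deletes a prescribed carrier (Proposition 9). The cells cannot cover all of space, so a second thinning removes the points that they miss. This thinning uses smaller cells, which again miss some points, and we continue through infinitely many stages with summable ranges (Proposition 10). Finally, we produce the extra randomness from the positions of the carriers, in such a way that the deleted carriers conceal it.

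**2. Preliminary results.**

2.1. *Labels and local rules.* A *local rule* is a Borel, isometry-equivariant prescription whose outcome at a point depends only on the input within a fixed distance. Some of our prescriptions break down on a null set of local configurations, for example because of a tie. A point whose computation breaks down is deleted.

Conditional probabilities will always be integrals over unrevealed independent variables. If a process is obtained by deleting points from a finite Poisson process, its density will be the version obtained by integrating over the deleted points. These conventions involve no arbitrary choices, so they preserve equivariance. We split a uniform variable into a sequence of independent uniform variables whenever convenient.

We use the Mecke formula [10, Theorem 4.4]: if $X$ is a Poisson process of intensity $r$ and $F\ge0$ is Borel, then

$$\mathbb E\sum_{x_1,\dots,x_n\in X\text{ distinct}}F(X,x_1,\dots,x_n)=r^n\int\mathbb E\,F(X\cup\{x_1,\dots,x_n\},x_1,\dots,x_n)\,dx_1\cdots dx_n.$$

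Our first lemma is an explicit form of a standard comparison between point processes; see Georgii and Küneth [6].

LEMMA 4. *Let $\xi$ be a random finite subset of a bounded Borel set $C$. Suppose that its law has density $f$ with respect to the Poisson process of intensity $t$ on $C$, where $0<f_-\le f\le f_+$ for constants $f_\pm$. Let $t'\le tf_-/f_+$. Using independent labels on $\xi$, one can select a subset of $\xi$ that is a Poisson process of intensity $t'$ on $C$. The selection commutes with isometries acting jointly on $C$, $f$ and $\xi$.*

PROOF. Split each label into a time in $[0,1]$ and a coin. Let $\xi_u$ be the set of points with time less than $u$. Put $F_u(\zeta)=\mathbb Ef(\zeta\cup\Pi_u)$, where $\Pi_u$ is a Poisson process of intensity $t(1-u)$ on $C$. The law of the timed points before time $u$ has density $F_u(\xi_u)$ with respect to the corresponding Poisson law. Hence the timed process has stochastic intensity

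$$\lambda(y,u)=t\,\frac{F_u(\xi_u\cup\{y\})}{F_u(\xi_u)}\ge t'.$$

Use the coin to keep a point $y$ with time $u$ with probability $t'/\lambda(y,u)$. The kept points have distinct times and the deterministic compensator $t'\,dy\,du$. By Watanabe's characterization for marked point processes [4, Chapter 14], such a process is Poisson with intensity $t'$ on $C\times[0,1]$. Now forget the times. □

2.2. *Nets, cells and holes.* We need a separated set that rarely leaves a large gap. The proof below uses Linial's color reduction [12], which rests on the cover-free families of [5]. Related nets in $\mathbb Z^d$ appear in [9].

LEMMA 5. *There is $n_0=n_0(d)$ such that the following holds for $n\ge n_0$ and $\rho>0$. Let $W$ be a Poisson process of a suitable intensity whose points have independent uniform colors from a suitable finite set. Then a local rule selects $Q\subseteq W$ such that:*

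(a) *whether $w\in Q$ is determined by the colored points in $B(w,n\rho)$;*

(b) *distinct points of $Q$ are at distance greater than $\rho$;*

(c) *$\mathbb P(Q\cap B(x,3\rho)=\varnothing)\le\exp(-e^n)$ for every $x$.*

PROOF. By scaling, take $\rho=1$. Choose the intensity so that a unit ball contains $e^n+1$ points on average. Put $j_0=\lceil2e^n\rceil$, and use $M=2^{j_0}$ colors.

Discard each point that has another point within distance $2^{-j_0}$, or a point of its own color within distance $1$. Let $Q^{j_0}$ be the remaining set. By the Mecke formula, the probability that it misses $B(x,1)$ is at most

$$\exp(-e^n-1)+2(e^n+1)^22^{-j_0}\le\exp(-e^n)$$

for large $n$.

For $j=j_0-1,\dots,0$, join two points of $Q^{j+1}$ if their distance is at most $2^{-j}$, and let $Q^j$ be a maximal independent set of this graph, chosen as below. By induction the points of $Q^{j+1}$ are more than $2^{-j-1}$ apart, so the graph has degree at most $\Delta=5^d$. It is properly colored. Put $Q=Q^0$. Every point of $Q^{j_0}$ is at distance less than $2$ from $Q$, which gives (b) and (c).

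It remains to choose the independent sets locally. Let $M'=\lfloor e(\Delta+1)^2\log M\rfloor+1$. There are subsets $F_1,\dots,F_M$ of $\{1,\dots,M'\}$ none of which is covered by $\Delta$ of the others. Indeed, if each element is put in each set independently with probability $1/(\Delta+1)$, then a specified covering occurs with probability at most $\exp(-M'/(e(\Delta+1)))<M^{-\Delta-1}$.

Fix such sets. A vertex of color $i$ takes as its new color the least element of $F_i$ that lies in none of its neighbors' sets. This gives a proper coloring with $M'$ colors. After three such reductions there are $O_d(\log n)$ colors. Go through these colors in order, adding each vertex of the current color that has no neighbor already added. This produces a maximal independent set in $T=O_d(\log n)$ rounds. The whole construction looks a distance at most $1+T\sum_{j\ge0}2^{-j}$, which is less than $n$ for large $n$. □

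We call $Q$ a *net* with parameters $(\rho,n)$. The *cell* of $q\in Q$ is

$$C_q=\{x\in B(q,6\rho):\|x-q\|<\|x-q'\|\text{ for all }q'\in Q\setminus\{q\}\}.$$

It is open and convex, and $B(q,\rho/2)\subseteq C_q\subseteq B(q,6\rho)$. A *hole* is a point at distance at least $6\rho$ from $Q$. The cells and the set of holes partition $\mathbb R^d$ up to a null set.

2.3. *Covering rare events by independent events.* Liggett, Schonmann and Stacey [11] showed that rare, finitely dependent events are stochastically dominated by independent events. Invariant and finitary forms of stochastic domination are studied in [13]. We need a coupling that is both equivariant and of finite range. The device of watching for a rise in a conditional probability is in the spirit of Beck [3].

LEMMA 6. *Consider a countable graph in which each closed neighborhood $N(i)$ has at most $D$ vertices, and let $0<\theta<1$. Let $(\omega_i)$ be independent random elements. For each $i$, let $A_i$ be an event determined by $(\omega_j)_{j\in N(i)}$, with*

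$$\mathbb P(A_i)<(\theta/D)^{2D^2}.$$

*Using independent labels on the vertices, one can define independent events $B_i\supseteq A_i$ with*

$$\mathbb P(B_i)=1-(1-\theta/D)^{|N(i)|}\le\theta.$$

*The definition commutes with isomorphisms. The event $B_i$ involves only the events $A_j$ within graph distance $2$ of $i$, the data on which those events depend, and the labels within graph distance $3$.*

PROOF. Put $p=\theta/D$ and $K=Dp^{-D}$. Split each label into a time and a coin, and condition on the times. Let $\mathcal F_j$ be generated by the variables $\omega_l$ and the coins at all vertices $l$ earlier than $j$. Say that there is an *alarm* at $j$ if

$$\mathbb P(A_i\mid\mathcal F_j,\omega_j)>K\,\mathbb P(A_i\mid\mathcal F_j)\quad\text{for some }i\in N(j).$$

By Markov's inequality, the conditional probability $p_j$ of an alarm given $\mathcal F_j$ is at most $D/K=p^D$.

Let $\nu_j$ be the product Bernoulli$(p)$ law on $\{0,1\}^{N(j)}$, with the coordinates listed in order of time. It gives mass at least $p^D\ge p_j$ to the all-ones vector $\mathbf 1$. Define $\beta_j=(\beta_{j,i})_{i\in N(j)}$ to be $\mathbf 1$ if there is an alarm at $j$. Otherwise use the coin at $j$ to sample $\beta_j$ from $(\nu_j-p_j\delta_{\mathbf 1})/(1-p_j)$.

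Given $\mathcal F_j$, the vector $\beta_j$ has law $\nu_j$, and all earlier vectors are $\mathcal F_j$-measurable. Thus all the $\beta_{j,i}$ are independent Bernoulli$(p)$ variables, whatever the times are. Let $B_i$ be the event that $\beta_{j,i}=1$ for some $j\in N(i)$. These events are independent and have the stated probabilities.

The conditional probability of $A_i$ changes only when a vertex of $N(i)$ is revealed. If none of these vertices has an alarm, then

$$\mathbf 1_{A_i}\le K^D\,\mathbb P(A_i)<D^Dp^{D^2}\le1.$$

Hence $A_i$ forces an alarm in $N(i)$, and so $A_i\subseteq B_i$. □

2.4. *Carriers and the skeleton.* Fix a length $\ell>0$ and an integer $m\ge1$, to be chosen in Proposition 9. For $x\in\mu\in\mathbb M$, let $\delta(x)$ be the minimum of $\ell$ and the distance from $x$ to $\mu\setminus\{x\}$. The *height* of $x$ is

$$h(x)=\lfloor m\operatorname{frac}(\log\delta(x))\rfloor\in\{0,\dots,m-1\},$$

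where $\operatorname{frac}$ denotes the fractional part.

Call $x$ a *satellite* if some point of $\mu\cap B(x,\ell)$ has smaller height, and an *anchor* otherwise. From a satellite, we reach an anchor in fewer than $m$ steps by passing to nearby points of smaller height. For a satellite $x$, let $a(x)$ be the nearest anchor, so that $\|x-a(x)\|<m\ell$. Let $u(x)$ be the unit vector from $a(x)$ toward $x$.

A satellite $x$ is a *carrier* if $B(x,\ell)$ contains at least $d$ satellites, counting $x$. Whether $x$ is a carrier is determined by $\mu\cap B(x,3\ell)$. The next lemma shows that a few random points are likely to include a carrier, in any environment.

LEMMA 7. *There is a constant $c_d$ with the following property. Let $\zeta\in\mathbb M$, and let $z_1,\dots,z_{d+2}$ be independent uniform points in a cube $I$ of diameter $\ell/2$. With probability at least $1-c_d/m$, some $z_i$ is a carrier of $\zeta\cup\{z_1,\dots,z_{d+2}\}$.*

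PROOF. If no three of the $z_i$ have the same height, then at least $d$ of them are higher than the lowest. These are satellites, and therefore carriers.

If three have the same height, call one of them $z_i$. One of the other two, say $z_j$, can be removed without changing $h(z_i)$. So it suffices to show that, given the configuration $\zeta'$ of all points other than $z_j$, the probability that $h(z_j)$ takes a specified value is $O_d(1/m)$.

Since $\zeta'$ meets $I$, we have $\delta(z_j)=\operatorname{dist}(z_j,\zeta')<\ell$. For an interval $E\subseteq[0,1)$ of length $1/m$ and any $b>0$, substituting $\varrho=e^y$ gives

$$\int_0^b\mathbf 1[\operatorname{frac}(\log\varrho)\in E]\,\varrho^{d-1}\,d\varrho\le\frac{b^d}m\sum_{i\ge0}e^{-di}\le\frac{2d}m\int_0^b\varrho^{d-1}\,d\varrho.$$

For $a\in\zeta'$, the part of the Voronoi cell of $a$ inside $B(a,\ell)$ is star-shaped about $a$. Hence the locations giving the specified height occupy at most a fraction $2d/m$ of it. The parts that meet $I$ have disjoint interiors, cover $I$, and lie in a ball of radius $3\ell$. The required probability is thus at most $(2d/m)\mathcal L(B(0,3\ell))/\mathcal L(I)$. □

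As with the selection rules of [8], we want to move certain points without changing the rule that selected them. Our carriers need not be separated from one another, so the permitted motions must adapt to the configuration.

LEMMA 8. *Let $X$ be a Poisson process. Almost surely, a local rule assigns to each carrier $x$ a segment*

$$J(x)=\{a(x)+\varrho u(x):\varrho_-\le\varrho<\varrho_+\}$$

*of length less than $\ell$ that contains $x$. The segments are disjoint from one another and from the noncarriers. Let the skeleton $\bar X$ consist of the noncarriers and of these segments with their anchors.*

(a) *Moving each carrier to any point of its segment leaves unchanged the sets of anchors, satellites and carriers, the map $a$, and the skeleton.*

(b) *Given $\bar X$, the coordinates*

$$V_x=\frac{\|x-a(x)\|^d-\varrho_-^d}{\varrho_+^d-\varrho_-^d}$$

*of the carriers are independent and uniform on $[0,1]$.*

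PROOF. We keep track of the identities of points as they move. The *status* of $y$ records whether it is an anchor, a carrier or another satellite, and in the last two cases which point is $a(y)$. It depends only on the points in $B(y,R_1)$, where $R_1=(m+3)\ell$. We regard the status as undefined if $a(y)$ is ambiguous or if two points in this ball coincide. Almost surely, each status is defined and is unchanged by sufficiently small perturbations of $X$.

Fix $k_0$ with $2^{-k_0}<\ell$. For a carrier $x$ and $k\ge k_0$, let $I_k(x)$ consist of the points $a(x)+\varrho u(x)$ with $\varrho$ in the half-open dyadic interval of length $2^{-k}$ that contains $\|x-a(x)\|$. For a noncarrier put $I_k(x)=\{x\}$. Call $x$ and $y$ *close* if $I_{k_0}(x)$ and $I_{k_0}(y)$ are at distance at most $R_1$.

Call $y$ *$k$-stable* if its status is defined and constant on a neighborhood of the compact set $\prod_x\overline{I_k(x)}$, where $x$ runs over the finitely many points close to $y$. This is an open condition on the endpoints of the segments, so it is Borel. It holds for all large $k$, since the segments shrink to points. Let $k(y)$ be the least such $k\ge k_0$, and put

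$$\kappa(x)=\max\{k(y):y\text{ is close to }x\},\qquad J(x)=I_{\kappa(x)}(x).$$

This is a local rule. Every point $x$ close to $y$ satisfies $I_{\kappa(x)}(x)\subseteq I_{k(y)}(x)$. Therefore moving the carriers within their segments preserves every status. In particular it causes no collision, which gives the disjointness.

Such a move also preserves $I_k(x)$ for $k\le\kappa(x)$, and hence preserves closeness. For $k\le k(y)$, the product that defines the $k$-stability of $y$ is unchanged. So $k(y)$, $\kappa(x)$ and $J(x)$ are all unchanged. This proves (a).

For (b), it suffices to show that for all nonnegative Borel $F$ and $g$, the expectation

$$\mathbb E\sum_{x_1,\dots,x_n\text{ distinct carriers}}F(\bar X,J(x_1),\dots,J(x_n))\,g(V_{x_1},\dots,V_{x_n})$$

is unchanged when $g$ is replaced by its integral over $[0,1]^n$. Apply the Mecke formula. Split the resulting integral according to the anchors $a(x_i)\in X$ and the dyadic intervals defining the $J(x_i)$. Write each $x_i$ in polar coordinates about its anchor.

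Fix $X$, the anchors, the directions and the intervals. By (a), the set of radii for which these data occur is either empty or the whole product of the intervals, and $F$ is constant on it. Under the normalized measure $\prod_i\varrho_i^{d-1}d\varrho_i$ on this product, the $V_{x_i}$ are independent and uniform. □

Write $\bar x$ for the midpoint of $J(x)$ if $x$ is a carrier, and put $\bar x=x$ otherwise. The points $\bar x$ are distinct, and $\|x-\bar x\|<\ell$.

As in [8], we obtain isometry-equivariance by using nearby points to choose coordinates. If $d=1$, the *frame* of a carrier $x$ is $u(x)$. If $d\ge2$, consider the satellites $y$ with $\|\bar y-\bar x\|<3\ell$. There are at least $d$ of them. Almost surely the inner products $\langle u(y),u(x)\rangle$ are distinct and any $d$ of the directions are linearly independent; this follows from the Mecke formula, since no satellite is an anchor. The frame of $x$ is obtained by applying the Gram–Schmidt procedure to the $d$ directions with the largest inner products, in decreasing order. Frames are given by a local rule and depend only on $\bar X$.

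**3. Proof of Theorem 2.** We construct a thinning that uses labels and auxiliary Poisson processes, and then we remove this randomness.

3.1. *Tools for deleting a carrier.* The *depth* of a point in an open set $C$ is its distance from the complement of $C$. The *core* of $C$ consists of the points of depth greater than $3\ell$. The carriers in the core are determined by the points in $C$. From the label of each point $x$ we split off a uniform variable $\tau(x)$, its *rank*.

PROPOSITION 9. *Let $r>t_0>0$. There are $\ell$, $m$ and $L>10\ell$ with the following property. Let $C$ be open and convex, with $B(q,L/2)\subseteq C\subseteq B(q,6L)$ for some $q$. From a labelled Poisson process $X$ of intensity $r$ on $C$, one can select a Poisson process of intensity $t_0$ on $C$ so that:*

(a) *if the core contains no carrier, then every point is deleted;*

(b) *otherwise, the carrier $z$ of least rank in the core is deleted, and so is every point outside the core with rank less than $\tau(z)$.*

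*The selection commutes with isometries acting jointly on $C$ and $X$.*

PROOF. Fix $t\in(t_0,r)$ and put $\eta=r-t$. Let $X^-$ consist of the points of rank at most $\eta/r$, and let $X^+=X\setminus X^-$. These are independent Poisson processes of intensities $\eta$ and $t$. Write $C^\circ$ for the core, and define

$$\xi=\begin{cases}X^+&\text{if }z\text{ exists and }z\in X^-,\\(X^+\cap C^\circ)\setminus\{z\}&\text{if }z\text{ exists and }z\in X^+,\\\varnothing&\text{if the core contains no carrier.}\end{cases}$$

Every subset of $\xi$ satisfies (a) and (b). By Lemma 4, it is enough to make the density $f$ of $\xi$ with respect to the law of $X^+$ uniformly close to $1$.

Put $v=\mathcal L(C)$ and $\varepsilon=1-(1-10\ell/L)^d$. By convexity, the set $q+(1-10\ell/L)(C-q)$ consists of points of depth at least $5\ell$, and it has volume $(1-\varepsilon)v$. Cover it by cubes of diameter $\ell/2$ from a grid, and write $w$ for the volume of one cube. We obtain at least $(1-\varepsilon)v/w$ disjoint cubes in the core. In particular, $\mathcal L(C\setminus C^\circ)\le\varepsilon v$.

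Let $\pi(y)$ be the probability that a Poisson variable of mean $y$ is at most $d+1$. Choose $\ell$ so large that

$$\pi(\eta w)\le e^{-\eta w/2}\qquad\text{and}\qquad\pi(rw)\le e^{-(t+\eta/2)w}.$$

If some cube contains at least $d+2$ points of $X^-$, take the first such cube and choose $d+2$ of these points at random. Given all the other points, the chosen ones are independent and uniform in that cube, so Lemma 7 applies. Thus, for every value of $X^+$, the conditional probability that $X^-$ contains no carrier of $X$ in the core is at most

$$\alpha:=e^{-\eta(1-\varepsilon)v/2}+c_d/m.$$

The same argument applied to all of $X$ shows that the probability that the core contains no carrier is at most

$$\beta:=e^{-(t+\eta/2)(1-\varepsilon)v}+c_d/m.$$

We now bound the contributions of the three cases to $f$. The first case occurs exactly when $X^-$ contains a carrier in the core, so it contributes a density between $1-\alpha$ and $1$. The third contributes at most $\beta e^{tv}$. For the second, let $F\ge0$ be Borel. By the Mecke formula,

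$$\begin{aligned}\mathbb E[F(\xi);\text{ second case}]&\le\alpha\,\mathbb E\sum_{y\in X^+\cap C^\circ}F\big((X^+\cap C^\circ)\setminus\{y\}\big)\\&=\alpha t\mathcal L(C^\circ)\,\mathbb EF(X^+\cap C^\circ)\le\alpha tv\,e^{t\varepsilon v}\,\mathbb EF(X^+).\end{aligned}$$

The last step holds because $X^+\cap C^\circ$ has the law of $X^+$ conditioned to have no points outside the core. Therefore

$$1-\alpha\le f\le1+\alpha tv\,e^{t\varepsilon v}+\beta e^{tv}.\tag{3.1}$$

As $L\to\infty$, we have $\varepsilon\to0$ and $v\ge\mathcal L(B(0,L/2))\to\infty$. So we may fix $L$ to make the contributions of the exponential terms of $\alpha$ and $\beta$ in (3.1) as small as we wish, uniformly in $C$. Since $v\le\mathcal L(B(0,6L))$, we may then choose $m$ to make the remaining contributions small. The ratio of the two bounds in (3.1) is then at least $t_0/t$, and Lemma 4 completes the proof. □

3.2. *Tools for avoiding holes.* Given $L$ and a large integer $n$, put

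$$\rho_k=2^{-k}L,\qquad n_k=n+k\qquad(k\ge0).$$

Let $W_0,W_1,\dots$ be independent colored Poisson processes as in Lemma 5. Let $Q_k\subseteq W_k$ be the net with parameters $(\rho_k,n_k)$, and let $H_k$ be its set of holes. The points of each $W_k$ also carry independent labels, but conditioning on $W_k$ will refer only to positions and colors. We call the whole labelled family $W$ the *noise*.

PROPOSITION 10. *Let $t_0>s>0$ and $L>0$. For all sufficiently large $n$, there is a local rule with the following property. Let $X_0$ be a Poisson process of intensity $t_0$ such that $X_0$, $W_0$ and the labelled family $(W_k)_{k\ge1}$ are independent. Give $X_0$ fresh labels. Using the noise, the rule selects a Poisson process $Y\subseteq X_0$ of intensity $s$ with $Y\cap H_0=\varnothing$ almost surely.*

PROOF. Put

$$t_k=s+2^{-k}(t_0-s),\qquad\theta_k=2^{-k}(1-s/t_0)e^{-t_0\mathcal L(B(0,6L))},\qquad D_k=(9n_{k-1})^d.$$

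Take $n\ge\max(n_0,73)$ so large that

$$\exp(-e^{n_{k-1}})<(\theta_k/D_k)^{2D_k^2}\qquad\text{for all }k\ge1.\tag{3.2}$$

This is possible because $2D_k^2\log(D_k/\theta_k)$ is bounded by a fixed polynomial in $n+k$.

We construct $X_0\supseteq X_1\supseteq\cdots$ so that $X_k$ is a Poisson process of intensity $t_k$ independent of $W_k$. Stage $k$ uses $X_{k-1}$, a fresh part of its labels, $W_{k-1}$, and the labelled process $W_k$. By induction, $X_{k-1}$, $W_{k-1}$ and the labelled $W_k$ are mutually independent.

*The cells to be emptied.* Condition on $W_k$. For $q\in Q_k$, let $A_q$ be the event that $C_q$ meets $H_{k-1}$. Since $C_q\subseteq B(q,3\rho_{k-1})$, this event implies that $Q_{k-1}$ misses $B(q,3\rho_{k-1})$. Hence $\mathbb P(A_q)\le\exp(-e^{n_{k-1}})$. Moreover, $A_q$ is determined by $W_{k-1}\cap B(q,b)$, where $b=(n_{k-1}+9)\rho_{k-1}$.

Let $\omega_q$ be the restriction of $W_{k-1}$ to the full Voronoi region of $q$ with respect to $Q_k$. These restrictions are independent. Join two points of $Q_k$ when their distance is at most $2b$. The nearest net point to any location in $B(q,b)$ is within $2b$ of $q$, so $A_q$ is determined by $(\omega_j)_{j\in N(q)}$. By separation,

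$$|N(q)|\le(4b/\rho_k+1)^d=(8n_{k-1}+73)^d\le D_k.$$

By (3.2), Lemma 6 applies, using the labels on $Q_k$. It gives independent events $B_q\supseteq A_q$ whose probabilities $\gamma_q\le\theta_k$ are determined locally by $Q_k$. Given $W_k$, these events are independent of $X_{k-1}$.

*Restoring the Poisson law.* Erase all of $X_{k-1}\cap C_q$ whenever $B_q$ occurs. Given $W_k$, the remaining configurations in different cells are independent. With respect to the Poisson law of intensity $t_{k-1}$, the configuration in $C_q$ has density

$$f(\zeta)=1-\gamma_q+\gamma_qe^{t_{k-1}\mathcal L(C_q)}\mathbf 1[\zeta=\varnothing].$$

Consequently,

$$t_{k-1}\frac{\min f}{\max f}\ge t_{k-1}\big(1-\theta_ke^{t_0\mathcal L(B(0,6L))}\big)\ge t_{k-1}-2^{-k}(t_0-s)=t_k.$$

Use Lemma 4 to thin to intensity $t_k$ in each cell. In $H_k$, keep the points of $X_{k-1}$ independently with probability $t_k/t_{k-1}$. Call the result $X_k$. Given $W_k$, it is a Poisson process of intensity $t_k$, which completes the induction.

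*The limit.* Let $Y=\bigcap_kX_k$. The decreasing sequence $X_k$ is eventually constant in each bounded set, so $Y$ is a Poisson process of intensity $s$.

A point of $X_{k-1}\cap H_{k-1}$ that lies in a cell of $Q_k$ is erased at stage $k$. Hence, almost surely, every point of $Y\cap H_0$ lies in every $H_k$. But $X_0$ is independent of $H_k$, and $\mathbb P(x\in H_k)\le\exp(-e^{n_k})\to0$. Thus $Y\cap H_0=\varnothing$ almost surely.

Finally, stage $k$ looks only a distance $O(n_k\rho_k)$, with an absolute implied constant. Although a full Voronoi region may be large, the construction in Lemma 6 uses only its parts inside nearby balls $B(q,b)$, and these parts are determined by $Q_k\cap B(q,2b)$. Since $\sum_kn_k\rho_k<\infty$, the rule that selects $Y$ is local. □

3.3. *Proof of the main theorem.* Fix $r>t_0>s$. Take $\ell$, $m$ and $L$ from Proposition 9, and then take $n$ from Proposition 10. Put $L'=13L$. We regard the label of a carrier as attached to its segment, so that the label does not change when the carrier moves.

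PROPOSITION 11. *Let $X$ be a labelled Poisson process of intensity $r$, independent of the noise $W$. There are local rules that select a Poisson process $Y\subseteq X$ of intensity $s$ and a set $S$ of carriers such that, almost surely:*

(a) *which carriers belong to $S$ is determined by $\bar X$, the labels and $W$;*

(b) *for every carrier $y$ there is $z\in S$ with $\|\bar z-\bar y\|\le L'$;*

(c) *$S\cap Y=\varnothing$;*

(d) *for every $x\in Y$ there is a carrier $z$ with $\|\bar z-\bar x\|\le L'$.*

PROOF. Apply Proposition 9 in each cell of $Q_0$. In $H_0$, keep points independently with probability $t_0/r$. Given $W_0$, the result $X_0$ is a Poisson process of intensity $t_0$, so it is independent of $W_0$. Apply Proposition 10, with an unused part of the labels, to obtain $Y$.

In each cell $C$ of $Q_0$, consider the carriers whose midpoints have depth greater than $2\ell$ in $C$. If there are any, call the one of least rank *designated*. Let $S$ consist of the designated carriers, together with every carrier $y$ for which no designated carrier $z$ satisfies $\|\bar z-\bar y\|\le L'$. Then (a) and (b) hold.

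The designated carrier $z^*$ of $C$ lies in $C$. Every carrier in the core has a midpoint of depth greater than $2\ell$, and so has rank at least $\tau(z^*)$. There are three possibilities: the core has no carrier, or $z^*$ is its carrier of least rank, or $z^*$ lies outside the core and has smaller rank than that carrier. In each case, Proposition 9 deletes $z^*$.

A point $x\in Y$ is not in $H_0$, so it lies in a cell of $Q_0$. By Proposition 9(a), the core of this cell contains a carrier. The cell therefore has a designated carrier $z^*$, and $\|\bar x-\bar z^*\|\le12L+\ell\le L'$. This proves (d). It also shows that the undesignated members of $S$ are not in $Y$, which completes (c). □

To remove the extra randomness we use two known devices. The first is the addition of uniform variables modulo $1$ to conceal individual summands, as in [1] and [8]. The second, from Soo and Wilkens [14], is to split the randomness in the position of a point, using one part to resample that point and the other as independent noise. Here the set of resampled points will itself depend on the noise. Properties (a) and (b) of Proposition 11 allow for this.

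PROOF OF THEOREM 2. Let $X$ be an unlabelled Poisson process of intensity $r$. Choose $R_2$ larger than $2L'$ plus the ranges of both rules in Proposition 11. When a carrier $z$ *deals* a sequence of variables to finitely many points $x$, it gives them distinct terms of the sequence, in the lexicographic order of the vectors $\bar x-\bar z$ in its frame.

*Seeds.* For each carrier $z$, split its coordinate $V_z$ into independent uniform variables $V'_z,U_{z,1},U_{z,2},\dots$. Let $z$ deal the $U_{z,i}$ to the carriers $y$ with $\|\bar y-\bar z\|\le L'$, including itself. The *seed* $Z_y$ of a carrier $y$ is the sum modulo $1$ of the variables dealt to it. No variable is dealt twice. By Lemma 8(b), the seeds $Z=(Z_y)$ are therefore independent and uniform given $\bar X$.

*Labels and noise.* From $Z_y$, generate a copy of the noise, placed using the origin $\bar y$ and the frame of $y$. Retain it at those locations in $B(\bar y,R_2)$ for which $\bar y$ is the nearest midpoint of a carrier. From $Z_y$, also generate an independent sequence of uniform variables, and let $y$ deal it to the points $x$ with $\|\bar x-\bar y\|<R_2$. The label of $x$ is the sum modulo $1$ of the variables it receives in this way.

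Some locations receive no noise, and some points receive no label. For the analysis only, fill these in with independent randomness. Given $\bar X$, we now have independent uniform labels and an independent noise $W$ with the prescribed law. Compute $S$ from them, using Proposition 11(a). By the choice of $R_2$, this does not use the filled-in randomness.

*Resampling.* Let $X'$ be obtained from $X$ by moving each $z\in S$ to the point of $J(z)$ with coordinate $V'_z$. By Lemma 8(a), $X'$ has the same skeleton as $X$. We claim that, given $\bar X$, $Z$ and the filled-in randomness,

$$(V_x)_{x\notin S}\ \text{ and }\ (V'_z)_{z\in S}\quad\text{are all independent and uniform.}\tag{3.3}$$

Condition on $\bar X$. Call a finite set $F$ of carriers *admissible* if for every carrier $y$ there is a carrier $z\notin F$ with $\|\bar z-\bar y\|\le L'$. For such an $F$, condition further on $(V_x)_{x\in F}$ and $(V'_z)_{z\notin F}$. Each seed still contains an independent uniform summand from outside $F$, and different seeds contain different summands. So the seeds are still independent and uniform. In other words, given $\bar X$, the family $Z$ is independent of

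$$\big((V_x)_{x\in F},\,(V'_z)_{z\notin F}\big).$$

There are only countably many admissible sets. Hence, almost surely, the conditional law given $(\bar X,Z)$ makes this last family independent and uniform for every admissible $F$ simultaneously. The set $S$ is determined by $(\bar X,Z)$. By Proposition 11(b), every finite set of carriers disjoint from $S$ is admissible. This proves (3.3), since the filled-in randomness is independent of all the coordinates given $\bar X$.

*The thinning.* By (3.3) and Lemma 8(b), $X'$ with its labels is a labelled Poisson process of intensity $r$, independent of $W$. Apply Proposition 11 to $X'$, and let $\phi(X)$ be the resulting Poisson process of intensity $s$.

The set $S$ computed from $X'$ is the one we have already used, because the skeleton, labels and noise are the same. By Proposition 11(c), all the moved points are deleted. Hence $\phi(X)\subseteq X$ almost surely. We delete the members of $S$ by definition, so that this inclusion always holds.

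By Proposition 11(d), we may also delete by definition every point $x$ for which no carrier $z$ satisfies $\|\bar z-\bar x\|\le L'$. For each remaining point, the choice of $R_2$ ensures that the decision uses none of the filled-in randomness. Thus $\phi$ is a deterministic function of $X$. It is a composition of finitely many local rules, so it is isometry-equivariant and has finite range.

Finally, reserve a part of each label that is not used by the rules of Proposition 11. Attaching these parts to the kept points makes the output a labelled Poisson process. □

**4. Concluding remarks.** We prove Theorem 3, record a consequence for several subprocesses, and ask about splitting.

4.1. *Necessity of the conditions on the intensities.* The first part of the following proof is the argument of [14, Proposition 24], which works in any dimension.

PROOF OF THEOREM 3. Existence follows from Theorem 2 when $s<r$, and from the identity map when $s=r$ and the output is unlabelled.

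Conversely, let $\phi$ be a factor from $r$ to $s$ with range $R$. The set $\phi(\varnothing)$ is locally finite and translation-invariant, so it is empty. Thus if $X$ misses $B(0,b+R)$, then $\phi(X)$ misses $B(0,b)$. This gives

$$e^{-s\mathcal L(B(0,b))}\ge e^{-r\mathcal L(B(0,b+R))},$$

and letting $b\to\infty$ yields $s\le r$.

Now suppose that the output is a labelled Poisson process. Almost surely, $X$ has a point with no other point within distance $2R$. If $\phi(\{0\})$ were nonempty, some fixed label would then appear in the output almost surely, which is impossible. Hence $\phi(\{0\})=\varnothing$. It follows that $\phi(X)$ misses $B(0,b)$ whenever the points of $X\cap B(0,b+R)$ are at least $2R$ apart.

For some $c>0$ and all large $b$, the ball $B(0,b)$ contains at least $cb^d$ unit balls at mutual distance at least $2R$. Consider the event that each of these balls contains at most one point of $X$, and that $B(0,b+R)$ contains no other point. Its probability gives

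$$e^{-s\mathcal L(B(0,b))}\ge e^{-r\mathcal L(B(0,b+R))}\big(1+r\mathcal L(B(0,1))\big)^{cb^d}.$$

Letting $b\to\infty$ yields $s<r$. □

4.2. *Independent subprocesses.* Holroyd, Lyons and Soo [8] observed that a Poisson process cannot be divided deterministically into two independent Poisson processes of positive intensity. If an arbitrarily small proportion of the points may be discarded, then the division is possible with finite range.

COROLLARY 12. *Let $s_1,\dots,s_k>0$ satisfy $s_1+\dots+s_k<r$. An isometry-equivariant deterministic rule of finite range selects, from a Poisson process of intensity $r$, disjoint subsets that are independent Poisson processes of intensities $s_1,\dots,s_k$.*

PROOF. Apply Theorem 2 with $s=s_1+\dots+s_k$. Sort the kept points by their labels, using a partition of $[0,1]$ into intervals of lengths $s_i/s$. □

4.3. *Splitting with finite range.* Unlike Theorem 1, Theorem 2 makes no assertion about the law of the deleted points. Our construction empties whole cells, however many points they contain, and it compensates for this only in the law of the kept points.

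QUESTION 1. Let $r>s>0$. Is there a thinning $\phi$ from $r$ to $s$ with finite range such that $X\setminus\phi(X)$ is also a Poisson process?
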